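\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\II}{\mathbb I}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\RR}{\mathrm R}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The comparison theorem for Stein algebras]{A short proof of the \'etale comparison theorem for Stein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

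\begin{abstract}
We give a short proof of Benoist's theorem comparing \'etale and singular cohomology for proper schemes over the ring of holomorphic functions on a finite-dimensional Stein space. It rests on one explicit family of affine hypersurfaces, which provides Oka models of Moore spaces in all degrees $\geq 2$. It also shows that classes of degree $\geq 2$ with finite coefficients can be killed by extracting roots of holomorphic functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The comparison theorem}

Let $S$ be a Stein space. A separated scheme $X$ of finite presentation over the ring $\cO(S)$ has an analytification $X^{\an}$, which is a complex space over $S$, and an \'etale sheaf $\LL$ on $X$ induces a sheaf $\LL^{\an}$ on $X^{\an}$ (see~\S\ref{paran}). The purpose of this article is to simplify the proof of the following theorem of Benoist \cite[Theorem 1.1]{Ben26}.

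\begin{thm}[Theorem \ref{thproper}]
\label{thmain}
Let $S$ be a finite-dimensional Stein space, let $X$ be a proper $\cO(S)$-scheme of finite presentation, and let $\LL$ be a constructible \'etale sheaf on $X$. For every $k\geq 0$, the comparison morphism
$$H^k_{\et}(X,\LL)\to H^k(X^{\an},\LL^{\an})$$
is bijective.
\end{thm}

In particular, $H^k_{\et}(\Spec(\cO(S)),\Z/m)\simeq H^k(S,\Z/m)$ for all $k\geq 0$ and $m\geq 1$.

\subsection{Previous works}
\label{parprevious}

When $S$ is a point, Theorem \ref{thmain} is due to Artin \cite[XVI, Th\'eor\`eme 4.1]{SGA4}. Benoist proved a version over Stein compacta in \cite{Ben25}, from which Aoki deduced a version for Banach algebras \cite[Theorem 4.16]{Aok26}. The degree~$2$ cohomology of $\Spec(\cO(S))$ was computed by Benoist and Hotchkiss~\cite{BH26}.

The only earlier proof of Theorem \ref{thmain} that we know of is that of \cite{Ben26}. Its main step shows that every class in $H^k(S,\Z/m)$ with $k\geq 1$ dies on a finite flat cover of $S$. By a downward induction on $k$, Benoist reduces to classes that are pulled back from an Oka manifold with the homotopy type of the Moore space $M(\Z/m,k)$. He obtains such manifolds for $k\geq 3$ as complements of polynomially convex polyhedra, using a theorem of Kusakabe \cite{Kus24}, and this settles the degrees $k\geq 5$. Each of the degrees $2$, $3$ and $4$ then needs its own argument. These involve the Brauer group computations of~\cite{BH26}, multisections of Severi--Brauer spaces, and further obstruction theory for $\mathrm{BSL}_2(\CC)$ and the $3$-sphere. Finally, Theorem \ref{thmain} is deduced by cohomological descent for the h and qc topologies, with the help of a theorem of Bhatt \cite{Bha12}.

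More recently, Guo, Kusakabe and Wang \cite{GKW26} realized every countable finite-dimensional homotopy type by an Oka manifold. We do not use their result: we need a finite cover that kills the cohomology of the model, and the homotopy type alone does not provide one.

\subsection{Killing cohomology classes by extracting roots}
\label{parroots}

If $T$ is a complex space, $a\in\cO(T)$ and $e\geq 1$, we set
$$T[\sqrt[e]{a}]:=\{t^e=a\}\subset T\times\CC.$$
A \textit{radical cover} is a composition of finitely many projections $T[\sqrt[e]{a}]\to T$. It is finite, flat and surjective, so the next theorem sharpens \cite[Theorem~1.7]{Ben26} in degrees $\geq 2$.

\begin{thm}[Theorem \ref{thkill}]
\label{thkillintro}
Let $S$ be a finite-dimensional Stein space and let $M$ be a finite abelian group. If $k\geq 2$, each class in $H^k(S,M)$ vanishes on some radical cover of $S$.
\end{thm}

We keep Benoist's downward induction and change the model of the Moore space. Ours is the affine hypersurface
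\begin{equation}
\label{eqV}
V=V_{k,m}:=\{2x_1+y(x_1^2+\dots+x_k^2)+w^m=0\}\subset\CC^{k+2}.
\end{equation}
Three properties can be read off from this equation, uniformly in $k\geq 2$: complete vector fields span the tangent bundle of $V$, so that Gromov's Oka principle applies; the manifold $V$ is a Moore space $M(\Z/m,k)$; and $H^k(V,\Z/m)$ is killed by extracting a root of one polynomial. No degree $k\geq 2$ requires special treatment, and Kusakabe's theorem, Brauer groups and Severi--Brauer spaces are not needed.

The tools with which we study $V$ are known. The vector fields are adapted from work of Ivarsson and Kutzschebauch \cite[Lemmas 5.2 and 5.3]{IK12}. The homology computation uses a retraction due to Pham \cite{Pha65}. Cyclic covers of a similar shape are a standard source of acyclic affine varieties (see \cite{Zai98}).

\subsection{From finite covers to the comparison theorem}

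Our second simplification is to avoid hypercoverings, auxiliary topologies and Bhatt's theorem. Theorem~\ref{thkillintro} and its elementary counterpart in degree $1$ imply that the functors $\LL\mapsto H^k(S,\LL^{\an})$, for $k\geq 1$, are effaceable on constructible sheaves. \'Etale cohomology is effaceable for formal reasons, and two effaceable cohomological functors that agree in degree~$0$ agree in all degrees. We borrow this argument from the classical proof of the proper base change theorem \cite[XII, \S 6]{SGA4}.

\subsection{Structure of the article}

Section \ref{secV} establishes the three properties of~$V$. Theorem \ref{thkillintro} is proved in Section \ref{seckill}, and Theorem \ref{thmain} in Section \ref{seccompa}. Of the results recalled in \S\ref{parprevious}, only Artin's theorem is used.

\subsection{Conventions}

Complex spaces are Hausdorff and second-countable, and may be nonreduced. A complex space of dimension $\leq n$ is homeomorphic to a locally finite simplicial complex of dimension $\leq 2n$ (see \cite{Gie64}). In particular, its sheaf cohomology with constant coefficients is its singular cohomology. By Theorem~B we mean the vanishing of the higher cohomology of coherent sheaves on Stein spaces. Constructible sheaves are sheaves of abelian groups with finite stalks.

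\section{Affine hypersurfaces as Oka models of Moore spaces}
\label{secV}

Throughout this section, we fix $k,m\geq 2$ and study the hypersurface \eqref{eqV}. The results used later are Propositions \ref{propOka}, \ref{propMoore} and \ref{proproot}.

\subsection{Coordinates}

Set $q(x):=x_1^2+\dots+x_k^2$ and $F:=2x_1+yq(x)+w^m$, so that $V=\{F=0\}$. Let $(e_j)$ be the standard basis of $\CC^k$ and set $z:=e_1+yx$. Then $yF=q(z)+yw^m-1$. Hence $V$ is the disjoint union of
\begin{align}
\label{eqD}
D&:=V\cap\{y=0\}\simeq\{(x,w)\mid 2x_1+w^m=0\}\simeq\CC^k\quad\text{and}\\
\label{eqU}
U&:=V\cap\{y\neq 0\}\simeq\{(z,y,w)\in\CC^k\times\CC^\times\times\CC\mid q(z)+yw^m=1\}.
\end{align}
Define $u:=z_1+\sqrt{-1}\,z_2$ and $v:=z_1-\sqrt{-1}\,z_2$, as well as $g:=yu\in\cO(V)$.

\begin{lem}
\label{lemcoord}
The hypersurface $V$ is smooth, $0$ is a regular value of $g:V\to\CC$, and $(y,u,z_3,\dots,z_k,w)$ is an isomorphism from $\{g\neq 0\}$ to $(\CC^\times)^2\times\CC^{k-1}$.
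\end{lem}

\begin{proof}
Along $D$, one has $\partial F/\partial x_1=2$ and $u=1$. So $V$ is smooth there, the function~$y$ is a local coordinate, and $dg=dy\neq 0$. The equation of $U$ reads
$$uv+z_3^2+\dots+z_k^2+yw^m=1.$$
Where $u\neq 0$, solving it for $v$ gives the stated isomorphism. At a point where $u=0$, one of $z_3,\dots,z_k,w$ is nonzero, and the equation can be solved locally for that variable. So $V$ is smooth at this point, $u$ is a local coordinate, and $dg=y\,du\neq 0$.
\end{proof}

\subsection{The Oka property}

A holomorphic vector field is \textit{complete} if its flow is defined for all complex times. We use the following form of Gromov's Oka principle~\cite{Gro89}. The composition of the flows is a dominating spray, so the statement, including the case of singular sources, is covered by \cite[Corollary~5.6.14 and Theorem 5.4.4]{For17}.

\begin{thm}
\label{thGromov}
Let $\Omega$ be a complex manifold carrying finitely many complete holomorphic vector fields that span its tangent space at every point. Then any continuous map from a reduced Stein space to $\Omega$ is homotopic to a holomorphic map.
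\end{thm}

\begin{prop}
\label{propOka}
Any continuous map from a reduced Stein space to $V$ is homotopic to a holomorphic map.
\end{prop}

\begin{proof}
As $k\geq 2$, the $q$-isotropic vectors $e_1\pm\sqrt{-1}\,e_j$, for $2\leq j\leq k$, span $\CC^k$. In a basis of isotropic vectors, the form $q$ has no square terms. After this linear change of the coordinates $x_j$, one can thus write $F=f(x,y)+w^m$, where $f$ has degree $\leq 1$ in each of its $k+1$ variables.

For two distinct coordinates $a$ and $b$ of $\CC^{k+2}$, consider the vector field
$$\theta_{a,b}:=F_b\,\partial_a-F_a\,\partial_b,$$
where $F_a$ and $F_b$ are partial derivatives. It annihilates $F$, so it is tangent to $V$. At any point of $V$, some $F_b$ is nonzero by Lemma \ref{lemcoord}, and the $(\theta_{a,b})_{a\neq b}$ then form a basis of the tangent space.

By Theorem \ref{thGromov}, it remains to see that $\theta_{a,b}$ is complete. Its flow solves $\dot a=F_b$ and $\dot b=-F_a$, the other coordinates being constant. If $a,b\neq w$, then $F_a$ and $F_b$ are affine functions of $(a,b)$, so the solutions exist for all times. Otherwise, we may assume that $a=w$. Then $F_b$ involves neither $w$ nor $b$, so $w$ is an affine function of time, and $\dot b=-mw^{m-1}$ shows that $b$ is a polynomial function of time.
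\end{proof}

\subsection{The homotopy type}

\begin{prop}
\label{propMoore}
The manifold $V$ is simply connected. Its only nonzero reduced integral homology group is $H_k(V)=\Z/m$.
\end{prop}

\begin{proof}
Set $\Phi:=\{q(z)+w^m=1\}\subset\CC^{k+1}$. By \eqref{eqU}, the map $y:U\to\CC^\times$ is a fiber bundle with fiber $\Phi$, locally trivialized by $(z,y,w)\mapsto(z,y^{1/m}w)$. Its monodromy $\sigma$ multiplies $w$ by a primitive $m$-th root of unity.

By Pham's lemma (\cite{Pha65}, see also \cite[Lemma 9.2 and its proof]{Mil68}), the variety $\Phi$ deformation retracts onto its subset where $z_1^2,\dots,z_k^2$ and $w^m$ are real and nonnegative. This subset is the union of the $m$ discs
$$\{(z,\zeta\,(1-|z|^2)^{1/m})\mid z\in\R^k,\ |z|\leq 1\},\qquad \zeta^m=1.$$
They are glued along their common boundary, and $\sigma$ permutes them cyclically. So~$\Phi$ has the homotopy type of a wedge of $k$-spheres, and is simply connected. Moreover, $H_k(\Phi)$ consists of the integral combinations of the discs whose coefficients add up to zero. This is the ideal generated by $\sigma-1$ in $\Z[\sigma]/(\sigma^m-1)$, whence
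$$H_k(\Phi)\simeq\Z[\sigma]/(1+\sigma+\dots+\sigma^{m-1}).$$
The endomorphism $\sigma-1$ of this lattice has cokernel $\Z/m$, and is therefore injective. The homotopy sequence of the bundle and its Wang sequence
$$\cdots\to H_i(\Phi)\xrightarrow{\sigma-1}H_i(\Phi)\to H_i(U)\to H_{i-1}(\Phi)\xrightarrow{\sigma-1}H_{i-1}(\Phi)\to\cdots$$
now show that $y$ induces an isomorphism $\pi_1(U)\simeq\pi_1(\CC^\times)=\Z$, and that the only nonzero homology group of $U$ in degree $\geq 2$ is $H_k(U)=\Z/m$.

It remains to put back the smooth divisor $D$. Let $\Delta\subset V$ be a small disc transverse to $D$. Since $y$ is a local coordinate along $D$, the loop $\partial\Delta$ generates $\pi_1(U)$. As $D$ has real codimension $2$, the manifold $V$ is connected and $\pi_1(U)\to\pi_1(V)$ is onto, so $\pi_1(V)=0$. By the Thom isomorphism and \eqref{eqD}, the group $H_i(V,U)\simeq H_{i-2}(D)$ vanishes for $i\neq 2$ and is freely generated by $\Delta$ for $i=2$. Consequently, $H_2(V,U)\to H_1(U)$ is bijective, and $H_i(U)\simeq H_i(V)$ for all $i\geq 2$.
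\end{proof}

\subsection{A cyclic cover}

In this subsection, cohomology has coefficients in $\Z/m$.

\begin{lem}
\label{lemThom}
Let $h$ be a holomorphic function on a complex manifold $W$, with $0$ as a regular value. A class in $H^k(W)$ that vanishes on $\{h\neq 0\}$ vanishes on $W[\sqrt[m]{h}]$.
\end{lem}

\begin{proof}
Let $N$ be a tubular neighborhood of $Z:=\{h=0\}$, and let $\tau$ be a generator of $H^2(\CC,\CC^\times)$, so that $h^*\tau$ is a Thom class for $Z$. The given class lifts to
$$H^k(W,W\setminus Z)=H^k(N,N\setminus Z)=H^{k-2}(N)\smile h^*\tau.$$
Let $N'$ and $Z'$ be the preimages of $N$ and $Z$ in $W':=W[\sqrt[m]{h}]$. On $W'$, one has $h=t^m$, so $h^*\tau$ pulls back to $m\cdot t^*\tau=0$. The lift therefore vanishes in $H^k(N',N'\setminus Z')$, which is $H^k(W',W'\setminus Z')$ by excision.
\end{proof}

\begin{prop}
\label{proproot}
Every class in $H^k(V,\Z/m)$ vanishes on $V[\sqrt[m^2]{g}]$.
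\end{prop}

\begin{proof}
Set $W:=V[\sqrt[m]{g}]$ and let $h\in\cO(W)$ be the tautological root of $g$. By Lemma~\ref{lemcoord}, the space $W$ is a manifold and $0$ is a regular value of $h$. The same lemma identifies the projection $\{h\neq 0\}\to\{g\neq 0\}$ with the product of the identity of $\CC^{k-1}$ and of the map
$$(\CC^\times)^2\to(\CC^\times)^2,\qquad (h,u)\mapsto(h^mu^{-1},u).$$
This map acts as multiplication by $m$ on $H^2$, and $(\CC^\times)^2$ has no cohomology in higher degrees. So the pullback to $W$ of any class in $H^k(V)$ vanishes on $\{h\neq 0\}$. By Lemma~\ref{lemThom}, it vanishes on $W[\sqrt[m]{h}]=V[\sqrt[m^2]{g}]$.
\end{proof}

\section{Killing singular cohomology on radical covers}
\label{seckill}

We now run the induction of \cite[\S 3.3]{Ben26} with the hypersurfaces $V_{k,m}$.

\begin{thm}
\label{thkill}
Let $S$ be a finite-dimensional Stein space and let $M$ be a finite abelian group. If $k\geq 2$, each class $\alpha\in H^k(S,M)$ vanishes on some radical cover of~$S$.
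\end{thm}

\begin{proof}
Fix $n$. We treat all Stein spaces of dimension $\leq n$ and all $M$ simultaneously, by downward induction on $k$. A radical cover of such a space is again Stein of dimension $\leq n$, so we are free to replace $S$ with a radical cover finitely many times. As $S$ is a simplicial complex of dimension $\leq 2n$, there is nothing to prove if $k>2n$. Assume that $2\leq k\leq 2n$. Dealing with the cyclic factors of $M$ one after the other, we may suppose that $M=\Z/m$ with $m\geq 2$.

Set $V:=V_{k,m}$. A simply connected space whose reduced homology groups are finite has finite homotopy groups (Serre \cite{Ser53}). By Proposition \ref{propMoore}, the groups $\pi_i(V)$ are thus finite. Let $(P_i)$ be the Postnikov tower of $V$. Proposition~\ref{propMoore} and the Hurewicz theorem give $P_k=K(\Z/m,k)$. As $V$ is simply connected, $P_i$ is the homotopy fiber of a map $P_{i-1}\to K(\pi_i(V),i+1)$ (see \cite[Theorem 4.69]{Hat02}).

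Let $S\to P_k$ be a map classifying $\alpha$. For $i>k$, a map $S\to P_{i-1}$ lifts to $P_i$ up to homotopy as soon as the induced class in $H^{i+1}(S,\pi_i(V))$ vanishes. By the induction hypothesis, this holds on a radical cover of $S$. After $2n-k$ such steps, we may assume that $S\to P_k$ lifts to $P_{2n}$. It then lifts to $V$ up to homotopy, since $V\to P_{2n}$ is $(2n+1)$-connected and $S$ is a complex of dimension $\leq 2n$. We have found a continuous map $\chi:S\to V$ and a class $\beta\in H^k(V,\Z/m)$ with $\alpha=\chi^*\beta$.

By Proposition \ref{propOka}, we may take $\chi$ to be holomorphic on $S^{\red}$. By Theorem B, the function $g\circ\chi\in\cO(S^{\red})$ lifts to some $a\in\cO(S)$. Then $(s,t)\mapsto(\chi(s),t)$ is a continuous map $S[\sqrt[m^2]{a}]\to V[\sqrt[m^2]{g}]$ lying over $\chi$. As $\beta$ vanishes on its target by Proposition \ref{proproot}, the class $\alpha$ vanishes on its source.
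\end{proof}

\section{The comparison theorem}
\label{seccompa}

In this section, we deduce Theorem \ref{thmain} from Theorem \ref{thkill}. We fix a Stein space~$S$ of finite dimension $n$, and we set $A:=\cO(S)$.

\subsection{Analytification}
\label{paran}

We recall Bingener's construction \cite{Bin76}. The analytification of $\Spec(A[t_1,\dots,t_N]/(f_1,\dots,f_r))$ is the closed subspace of $S\times\CC^N$ cut out by the $f_j$. That of a separated $A$-scheme of finite presentation $X$ is obtained by gluing. The fiber of $X^{\an}$ over $s\in S$ is the usual analytification of the base change $X_s$ of $X$ along the evaluation map $A\to\CC$ at $s$.

\'Etale morphisms analytify to local isomorphisms, and proper morphisms to proper maps: one descends them to a finitely generated $\CC$-subalgebra of $A$, applies \cite[XII,~\S3]{SGA1}, and changes base to $S$. Analytifying \'etale $X$-schemes thus defines a morphism of topoi $X^{\an}\to X_{\et}$, whose pullback functor $\LL\mapsto\LL^{\an}$ is exact. The comparison morphisms are the induced maps in cohomology. They are compatible with long exact sequences, pullbacks and Leray spectral sequences.

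The next two lemmas are known (see \cite[Proposition 2.7]{Ben24} and \cite[Theorem~4.9]{Ben25}). Their proofs are short, so we include them.

\begin{lem}
\label{lemfinite}
Let $Y=\Spec(B)$ be a finite $A$-scheme of finite presentation. Then $Y^{\an}$ is a Stein space which is finite over $S$, and $B\to\cO(Y^{\an})$ is bijective.
\end{lem}

\begin{proof}
Write $B=B'/(f_1,\dots,f_r)$, where $B'=A[t_1,\dots,t_N]/(Q_1(t_1),\dots,Q_N(t_N))$ and the $Q_j$ are monic. The space $T:=\Spec(B')^{\an}$ is closed in $S\times\CC^N$, hence Stein, and it is finite over $S$. By Weierstrass division, the direct image of $\cO_T$ is the free $\cO_S$-module on the monomials $t^\nu$ with $\nu_j<\deg Q_j$ for all $j$. So $\cO(T)=B'$. Now $Y^{\an}$ is a closed subspace of $T$, and the exact sequence $\cO_T^{\oplus r}\to\cO_T\to\cO_{Y^{\an}}\to 0$ given by the $f_j$ stays exact on global sections by Theorem B.
\end{proof}

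It follows that an affine $B$-scheme of finite presentation can be analytified either over $Y^{\an}$ or over $S$. The two spaces are defined by the same equations, and we identify them.

\begin{lem}
\label{lemrel}
Let $f:X\to\Spec(A)$ be proper of finite presentation and let $\LL$ be a constructible sheaf on $X$. For all $j\geq 0$, the sheaf $\RR^jf_*\LL$ is constructible, and the natural map $(\RR^jf_*\LL)^{\an}\to\RR^jf^{\an}_*\LL^{\an}$ is an isomorphism.
\end{lem}

\begin{proof}
Constructibility is the finiteness theorem \cite[XIV, Th\'eor\`eme 1.1]{SGA4}. By proper base change in \'etale cohomology \cite[XII, Th\'eor\`eme 5.1]{SGA4} and in topology, the stalk of our map at $s\in S$ is the comparison morphism $H^j_{\et}(X_s,\LL)\to H^j(X_s^{\an},\LL^{\an})$. As $X_s$ is of finite type over $\CC$, it is bijective by Artin's theorem \cite[XVI, Th\'eor\`eme~4.1]{SGA4}.
\end{proof}

\subsection{Effaceability}

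We first restate Theorem \ref{thkill} in terms of schemes, and add the case of degree $1$.

\begin{lem}
\label{lemcover}
Let $M$ be a finite abelian group and let $\alpha\in H^k(S,M)$ with $k\geq 1$. There is a finite surjective morphism of finite presentation $Y\to\Spec(A)$ such that $\alpha$ vanishes on $Y^{\an}$.
\end{lem}

\begin{proof}
By Lemma \ref{lemfinite}, a radical cover of $S$ is the analytification of a tower of finite free ring extensions $B\subset B[t]/(t^e-a)$. So Theorem \ref{thkill} settles the case $k\geq 2$.

Suppose that $k=1$. Taking fiber products, we may assume that $M$ is the group~$\mu_m$ of $m$-th roots of unity. Then $\alpha$ classifies an unramified $\mu_m$-covering $p:T\to S$, and $p^*\alpha=0$. Let $\cL\subset p_*\cO_T$ be the invertible sheaf of functions $\lambda$ such that $\zeta^*\lambda=\zeta\lambda$ for all $\zeta\in\mu_m$. It has global sections $\lambda_0,\dots,\lambda_n$ with no common zero. Indeed, by Theorem~B, one can choose $\lambda_j$ to be nonzero at one point of each irreducible component of $\{\lambda_0=\dots=\lambda_{j-1}=0\}$, which lowers the dimension of this set at each step.

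The monomials $\lambda^\nu$ of degree $|\nu|=m$ are $\mu_m$-invariant, so they belong to $A$. Set
$$B:=A[t_0,\dots,t_n]/(t^\nu-\lambda^\nu)_{|\nu|=m}\quad\text{and}\quad Y:=\Spec(B).$$
The $A$-algebra $B$ is finite and finitely presented. It contains $A$, since $t_j\mapsto\lambda_j$ defines a morphism of $A$-algebras $B\to\cO(T)$. So $Y\to\Spec(A)$ is surjective. A nonzero vector of $\CC^{n+1}$ is determined up to $\mu_m$ by its monomials of degree $m$. Hence the proper map $(p,\lambda_0,\dots,\lambda_n):T\to Y^{\an}$ is bijective, and is a homeomorphism over~$S$.
\end{proof}

We will use the following facts on \'etale sheaves, which hold on any affine scheme.
\begin{enumerate}[label=(\alph*)]
\item
\label{Ca}
Constructible sheaves are stable under kernels, cokernels and extensions \cite[Tag 03RZ]{SP}.
\item
\label{Cb}
Every torsion sheaf is a filtered colimit of constructible sheaves, and cohomology commutes with filtered colimits \cite[Tags 03SA and 03Q5]{SP}.
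\item
\label{Cc}
Every constructible sheaf embeds in $\pi_*M$, for some finite morphism of finite presentation $\pi$ and some finite abelian group $M$. (By \cite[Tag 09Z7]{SP}, it embeds in a finite sum of such sheaves; take the disjoint union of the sources and the sum of the groups.)
\end{enumerate}

\begin{prop}
\label{propefface}
Let $\LL$ be a constructible sheaf on $\Spec(A)$ and let $k\geq 1$. Let~$\alpha$ be a class in $H^k_{\et}(\Spec(A),\LL)$ or in $H^k(S,\LL^{\an})$. Then $\alpha$ is killed by an embedding of $\LL$ in a constructible sheaf.
\end{prop}

\begin{proof}
In the first case, choose $m\geq 1$ with $m\LL=0$, and embed $\LL$ in an injective sheaf of $\Z/m$-modules $\II$. By \ref{Cb}, the quotient $\II/\LL$ is a filtered colimit of constructible sheaves $\KK_j$. The sheaves $\II_j:=\II\times_{\II/\LL}\KK_j$ are extensions of $\KK_j$ by $\LL$, so they are constructible by \ref{Ca}. Their colimit $\II$ has no higher cohomology. By \ref{Cb}, one of the embeddings $\LL\subset\II_j$ kills $\alpha$.

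In the second case, \ref{Cc} allows us to assume that $\LL=\pi_*M$, with $\pi:Y\to\Spec(A)$ finite of finite presentation. By Lemma \ref{lemrel} and the exactness of direct images by finite maps, one has $H^k(S,\LL^{\an})=H^k(Y^{\an},M)$. By Lemma \ref{lemfinite}, we may apply Lemma~\ref{lemcover} to the finite-dimensional Stein space $Y^{\an}$. We get a finite surjective morphism of finite presentation $\rho:Y'\to Y$ with $(\rho^{\an})^*\alpha=0$. The map $\pi_*M\to(\pi\circ\rho)_*M$ is injective because $\rho$ is surjective. By Lemma~\ref{lemrel}, its target is constructible and it induces $(\rho^{\an})^*$ on $H^k(S,(-)^{\an})$. So it kills~$\alpha$.
\end{proof}

\subsection{Constructible sheaves on a Stein algebra}

\begin{prop}
\label{propaffine}
For every constructible sheaf $\LL$ on $\Spec(A)$ and every $k\geq 0$, the comparison morphism $c^k_{\LL}:H^k_{\et}(\Spec(A),\LL)\to H^k(S,\LL^{\an})$ is bijective.
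\end{prop}

\begin{proof}
We argue by induction on $k$. Suppose first that $k=0$ and that $\LL=\pi_*M$, with $\pi:Y\to\Spec(A)$ as in \ref{Cc}. By Lemma \ref{lemrel}, we must compare $H^0(Y,M)$ and $H^0(Y^{\an},M)$. These are the sets of decompositions of $1$ into orthogonal idempotents indexed by $M$, in the rings $\cO(Y)$ and $\cO(Y^{\an})$ respectively. They coincide by Lemma~\ref{lemfinite}. By \ref{Ca} and \ref{Cc}, an arbitrary $\LL$ is the kernel of a morphism between two sheaves of this form, so $c^0_{\LL}$ is bijective by left exactness.

Now let $k\geq 1$, and let $\LL\subset\LL'$ be an embedding of constructible sheaves. On the \'etale side and on the analytic side, the long exact sequence of cohomology gives
$$\ker\big(H^k(\LL)\to H^k(\LL')\big)\simeq\operatorname{coker}\big(H^{k-1}(\LL')\to H^{k-1}(\LL'/\LL)\big).$$
By the induction hypothesis, $c^k_{\LL}$ restricts to a bijection between the \'etale kernel and the analytic kernel. By Proposition \ref{propefface}, every \'etale class lies in such a kernel for some $\LL'$, so $c^k_{\LL}$ is injective. The same holds for every analytic class, so $c^k_{\LL}$ is surjective.
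\end{proof}

\subsection{Proper schemes}

\begin{thm}
\label{thproper}
Let $f:X\to\Spec(A)$ be proper of finite presentation and let $\LL$ be a constructible sheaf on $X$. For every $k\geq 0$, the comparison morphism $H^k_{\et}(X,\LL)\to H^k(X^{\an},\LL^{\an})$ is bijective.
\end{thm}

\begin{proof}
The morphism between the Leray spectral sequences of $f$ and $f^{\an}$ is given on the second page by the compositions
$$H^i_{\et}(\Spec(A),\RR^jf_*\LL)\to H^i(S,(\RR^jf_*\LL)^{\an})\to H^i(S,\RR^jf^{\an}_*\LL^{\an}).$$
Both arrows are bijective, by Lemma \ref{lemrel} and Proposition \ref{propaffine}. The induced morphism between the abutments is therefore bijective as well.
\end{proof}

\end{document}
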